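\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\arf}{arf}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[An exotic Gluck twist via a symmetric ribbon knot]{An exotic Gluck twist on $\R P^2\times S^2$ via a symmetric ribbon knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract}: We give a short proof of a theorem of Bais and Torres: a Gluck twist on a knotted 2-sphere in $\R P^2\times S^2$ produces an exotic copy of the non-trivial non-orientable 2-sphere bundle over $\R P^2$. The sphere is built directly in $\R P^2\times S^2$ from one relation in the 3-strand braid group, and it is invariant under an involution. The two fixed circles of this involution represent $1$ and $7$ in the first homology of the exterior. The count $1+7=8$ detects both the exotic smooth structure and the knotting of the sphere. No handle calculus is needed.

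\section{Introduction}\label{Section Introduction}

Akbulut \cite{Akbulut88} discovered that a Gluck twist can change the smooth structure of a non-orientable 4-manifold. Bais and Torres \cite[Theorem A]{BaisTorres} later found an exotic Gluck twist on $\R P^2\times S^2$. Here, twisting the factor $\{pt\}\times S^2$ gives the sphere bundle $S(2\gamma\oplus\R)$, where $\gamma$ is the tautological line bundle over $\R P^2$, and twisting their sphere gives an exotic copy of it. This note contains a new proof of their theorem.

\begin{thm}\label{Theorem A}The manifold $\R P^2\times S^2$ contains a smooth 2-sphere $S$ with trivial normal bundle and with the following two properties.
\begin{enumerate}
\item The exterior of $S$ is not homotopy equivalent to the exterior of $\{pt\}\times S^2$.
\item The manifold $Y$ obtained by a Gluck twist on $S$ is homeomorphic to $S(2\gamma\oplus\R)$, and it is not diffeomorphic to $S(2\gamma\oplus\R)$.
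\end{enumerate}
\end{thm}

The proof in \cite{BaisTorres} starts from $Y$, which is assembled using a 3-torus bundle of Cappell and Shaneson \cite{CappellShaneson} and is shown to be exotic by Stolz's computation of the $\eta$-invariant of that bundle \cite{Stolz}. One then has to recognize a Gluck twist of $Y$ as the standard $\R P^2\times S^2$. This is the hard step, and it is supplied by a long handlebody computation of Akbulut \cite{Akbulut84}.

We go in the other direction. Our sphere lies in the standard $\R P^2\times S^2$ from the outset, so there is no 4-manifold to recognize. Its construction rests on the braid relation
\begin{equation}\label{Braid Relation}\sigma_1^2\,\sigma_2\,\sigma_1\sigma_2^{-1}=\sigma_1\sigma_2\sigma_1\end{equation}
and on the symmetry of a rational tangle. The $\Pin^+$-bordism class of the Gluck twist is then read off from the fixed points of an involution, by means of our second result.

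\begin{thm}\label{Theorem B}Let $M$ be a closed connected non-orientable smooth 4-manifold with $H_1(M;\Z)=\Z$ and with a $\Pin^+$-structure. Suppose that $M$ has a smooth involution whose fixed set consists of two circles, representing odd integers $m$ and $n$. Then $M$ is $\Pin^+$-bordant to a closed spin 4-manifold of signature $2(\pm m\pm n)$, for some choice of signs.
\end{thm}

Apart from classical tools, such as the theorems of Rochlin and Smith, the proof of Theorem \ref{Theorem A} quotes two general results: the computation of $\Omega_4^{\Pin^+}$ \cite{KirbyTaylor} and the homeomorphism classification of Hambleton, Kreck and Teichner \cite{HKT}. It uses neither the Cappell--Shaneson bundle nor Akbulut's computation. We do not prove that our $Y$ is diffeomorphic to the particular manifold built in \cite{BaisTorres}, which Theorem \ref{Theorem A} does not require.

Several ingredients come from earlier work. The knot behind the construction is $8_9$. Akbulut and Kirby \cite{AkbulutKirby79, AkbulutKirby85} described a Cappell--Shaneson homotopy 4-sphere as the Gluck twist on a union of two ribbon disks for $8_9$, and these disks are related by an involution (see \cite{GNS}). Our sphere is modelled on that 2-knot. Boyle and Issa \cite{BoyleIssa} showed that $8_9$ has a ribbon disk that is invariant under its amphichiral symmetry, and Lemma \ref{Lemma Band} is a braid proof of this fact. The idea of detecting a smooth structure by the Rochlin invariant of a hypersurface dual to $w_1$ goes back to \cite{CappellShaneson}. To compute that invariant we imitate the Kummer construction, using an observation of Atiyah and Bott \cite[Section 8]{AtiyahBott} on lifts of involutions to spin structures.

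The note is arranged as follows. Sections \ref{Section Gluck} and \ref{Section Quoted} fix notation and state the results that we quote. The knot is described in Section \ref{Section Knot}, the sphere in Section \ref{Section Sphere}, and the surgery on the sphere in Section \ref{Section Surgery}. Both theorems are proved in Section \ref{Section Proofs}.

\section{Background, tools and constructions}\label{Section Tools}

Manifolds and maps are smooth unless we say otherwise, and homology has integer coefficients unless others are shown. We write $\nu$ for a tubular neighborhood and $\sign$ for the signature.

\subsection{Gluck twists and two sphere bundles}\label{Section Gluck}Let $S$ be a 2-sphere in a 4-manifold, with $\nu(S)=S^2\times D^2$. Surgery on $S$ replaces $\nu(S)$ by $D^3\times S^1$. The original manifold is recovered by surgery on the circle $\{0\}\times S^1$ with one of its two framings. Surgery with the other framing gives the Gluck twist on $S$.

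A manifold has a $\Pin^+$-structure on its tangent bundle if and only if $w_2=0$, and in that case these structures form a torsor over $H^1(\,\cdot\,;\Z/2)$. On an oriented manifold they are the same as spin structures; see \cite{KirbyTaylor}. Put
\[X=\R P^2\times S^2\qquad\text{and}\qquad Y_0=S(2\gamma\oplus\R).\]

\begin{lemma}\label{Lemma Bundles}The manifold $X$ has no $\Pin^+$-structure. The manifold $Y_0$ has two, and both are null-bordant.
\end{lemma}

\begin{proof}Let $x$ generate $H^1(\R P^2;\Z/2)$. Then $w(X)=(1+x)^3=1+x+x^2$. The disk bundle of $2\gamma\oplus\R$ has total Stiefel--Whitney class $(1+x)^5=1+x$. Its two $\Pin^+$-structures restrict to the two $\Pin^+$-structures of its boundary $Y_0$.
\end{proof}

\subsection{Bordism, homeomorphisms and involutions}\label{Section Quoted}The signature of a closed spin 4-manifold is divisible by $16$, by Rochlin's theorem, and it determines the spin bordism class \cite{Kirby}. We combine these facts with the following two theorems.

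\begin{theorem}\label{Theorem KT}Kirby--Taylor \cite[Section 5]{KirbyTaylor}. There is an isomorphism $\Omega_4^{\Pin^+}\cong\Z/16$, under which the K3 surface represents $8$.
\end{theorem}

\begin{theorem}\label{Theorem HKT}Hambleton--Kreck--Teichner \cite[Theorems 1 and 2]{HKT}. Two closed non-orientable smooth $\Pin^+$ 4-manifolds with fundamental group $\Z/2$ are homeomorphic if they have the same Euler characteristic and their classes in $\Omega_4^{\Pin^+}\cong\Z/16$ agree modulo $8$.
\end{theorem}

This is a special case of the classification in \cite{HKT}. The invariants used there are the $w_2$-type, the Euler characteristic, the Kirby--Siebenmann invariant, $w_1^4\in\Z/2$ and $\pm\arf\in\Z/8$. The last two are additive bordism invariants, so they vanish on multiples of $8$.

We also need two standard facts about involutions. The first is Smith's inequality \cite[Chapter III]{Bredon}: if an involution of a manifold $N$, not necessarily compact, has fixed set $N'$, then
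\begin{equation}\label{Smith}\dim H_\ast(N';\Z/2)\leq\dim H_\ast(N;\Z/2).\end{equation}

\begin{lemma}\label{Lemma Map}Let $N$ be a compact connected manifold with $H_1(N)=\Z$, and let $\iota$ be an involution that fixes a homologically non-trivial loop pointwise. There is a map $f\colon N\to\R/\Z$ that induces an isomorphism on $H_1$ and satisfies $f\circ\iota=f$.
\end{lemma}

\begin{proof}The involution acts trivially on $H^1(N)$. Average a closed 1-form that represents a generator, and integrate it to get $f$. The difference $f\circ\iota-f$ is constant, and it vanishes at a fixed point.
\end{proof}

\subsection{A ribbon knot with two symmetries}\label{Section Knot}Consider the commuting involutions
\[\tau(z,w)=(\bar z,-w)\qquad\text{and}\qquad\rho(z,w)=(-z,w)\]
of $S^3\subset\C^2$. The fixed points of $\tau$ are $(\pm1,0)$, those of $\rho\tau$ are $(\pm i,0)$, and $\rho$ fixes the circle $A=\{z=0\}$. On $S^3\setminus A$ we use the coordinates $\theta=\arg z$ and $u=w/|z|\in\C$, in which $\tau(\theta,u)=(-\theta,-u)$.

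Place a 3-braid $b$ over $0\leq\theta\leq\pi$, with its endpoints at $u=i,0,-i$. The generator $\sigma_1$ exchanges $i$ and $0$, and $\sigma_2$ exchanges $0$ and $-i$. The closed braid
\[K_b=b\cup\tau(b)\]
is $\tau$-invariant and passes through both fixed points of $\tau$. A word for $\tau(b)$ is obtained by inverting a word for $b$ and interchanging $\sigma_1$ with $\sigma_2$. We take
\[g=\sigma_1^3\sigma_2^{-1},\]
so that $K_g$ is the closure of $\sigma_1^3\sigma_2^{-1}\sigma_1\sigma_2^{-3}$. The permutation of this braid is a 3-cycle, so $K_g$ is a knot. (It is $8_9$.) The trivial braid gives the unlink $K_1=\{u=0,\pm i\}$.

\begin{lemma}\label{Lemma Band}Two disjoint band moves that are exchanged by $\tau$, followed by a $\tau$-equivariant isotopy, turn $K_g$ into $K_1$.
\end{lemma}

\begin{proof}Inserting a crossing in a braid is a band move. Insert $\sigma_2$ after the second letter of $g$, and make the symmetric move in $\tau(g)$. By (\ref{Braid Relation}), which follows from $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, the braid $g$ becomes the half twist $\Delta=\sigma_1\sigma_2\sigma_1$. Now
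\[K_\Delta=\{u=0,\ \pm i\,e^{i\varphi(\theta)}\},\]
where $\varphi$ is an even $2\pi$-periodic real function with $\varphi(0)=0$ and $\varphi(\pi)=\pi$. Scaling $\varphi$ down to zero is an equivariant isotopy from $K_\Delta$ to $K_1$.
\end{proof}

The second symmetry appears once the knot is put in another position.

\begin{lemma}\label{Lemma Seven}The knot $K_g$ is $\tau$-equivariantly isotopic to a knot $K\subset S^3\setminus A$ that is invariant under both $\tau$ and $\rho$, contains the points $(\pm1,0)$ and $(\pm i,0)$, and satisfies $\lk(K,A)=\pm7$.
\end{lemma}

\begin{proof}The ball $B=\{\operatorname{Im}w\geq0\}$ is preserved by $\rho$, and $S^3=B\cup\tau(B)$. Arrange $K_g$ so that $\sigma_1^3$, $\sigma_2^{-1}$, $\sigma_1$ and $\sigma_2^{-3}$ occupy the four successive quarters of the $\theta$-circle, with the $\sigma_1$-crossings in $B$ and the $\sigma_2$-crossings in $\tau(B)$. Then $K_g$ crosses $\partial B$ at the four points $(\pm1,0),(\pm i,0)$.

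The tangle $K_g\cap B$ has two twist regions, coming from $\sigma_1^3$ and $\sigma_1$. They lie on opposite sides of $A$ and have the same handedness. Their inner ends are joined in pairs, and their outer ends are the four endpoints. Up to mirror image, this is the Conway sum $\frac13+\frac11$, that is, the rational tangle with fraction $\frac43$ \cite{Conway}.

We use the standard straight position of a rational tangle. View $\partial B$ as a pillowcase, the quotient of $\R^2$ by the group generated by the half-turns about the points of $\Z^2$. The points of $\Z^2$ map to the four endpoints, the grid lines map to the circle $\{w=0\}$, and the centers of the unit squares map to $A\cap\partial B$. The translation by $(1,1)$ induces $\rho$. The segment from $(0,0)$ to $(3,4)$ and its translate by $(1,1)$ project to two disjoint arcs that miss $A$ and are exchanged by $\rho$. Push their interiors into $B$, symmetrically and without changing $\theta$, to get a $\rho$-invariant tangle $T$. If the axes of $\R^2$ are suitably labelled and oriented, then $K_g\cap B$ is isotopic to $T$ relative to its endpoints. We take both tangles to agree, near their endpoints, with great circles perpendicular to $\partial B$. Extending the isotopy by $\tau$ carries $K_g$ to the smooth knot
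\[K=T\cup\tau(T),\]
which is invariant under $\tau$ and $\rho$.

In the complement of the centers of the squares, the segment from $(0,0)$ to $(3,4)$ is homotopic relative to its ends to the staircase
\[(0,0),\ (0,1),\ (1,1),\ (1,2),\ (2,2),\ (2,3),\ (3,3),\ (3,4).\]
The image of the staircase runs through seven quarters of the circle $\{w=0\}$ without turning back. Hence $\theta$ changes by $\pm7\pi/2$ along an arc of $T$. The group generated by $\rho$ and $\tau$ permutes the four arcs of $K$ transitively. The map $\rho$ acts freely on $K$, so it preserves the orientation of $K$, and it preserves $d\theta$. The map $\tau$ reverses both. The four arcs therefore contribute equally, and $\theta$ changes by $\pm14\pi$ along $K$.
\end{proof}

\subsection{An invariant 2-sphere}\label{Section Sphere}Let $r=\diag(-1,1,1)$. On $\R P^2$ it fixes the point $o=[1:0:0]$ and a line $\ell$. Write $S^2=D_+\cup D_-$ as a union of hemispheres, and let $s\in\R/2\pi\Z$ parametrize the equator $S^1$. Let $R$ be the half-turn of $S^2$ about the axis through the equatorial points $q_\pm=\{s=\pm\pi/2\}$. It exchanges $D_+$ and $D_-$ and acts on the equator by $s\mapsto\pi-s$. The fixed set of the involution
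\[\iota=r\times R\colon X\to X\]
consists of the two points $(o,q_\pm)$ and the two circles
\[\alpha=\ell\times\{q_-\}\qquad\text{and}\qquad\beta=\ell\times\{q_+\}.\]

\begin{proposition}\label{Proposition Sphere}There is an $\iota$-invariant 2-sphere $S\subset X$ with the following properties.
\begin{enumerate}
\item It meets the fixed set of $\iota$ exactly in the two points $(o,q_\pm)$.
\item It is homotopic to $\{pt\}\times S^2$ and has trivial normal bundle.
\item $H_1(X\setminus S)\cong\Z$, with $[\alpha]=1$ and $[\beta]=7$ for suitable orientations.
\end{enumerate}
\end{proposition}

\begin{proof}\emph{Step 1: a knot in $\R P^2\times S^1$.} Use the polar coordinates
\[S^2\times[0,\pi]\to S^3\subset\R\times\R^3,\qquad(v,s)\mapsto(\cos s,\ v\sin s),\]
whose poles are the fixed points of $\tau$. In these coordinates
\[\tau(v,s)=(-v,s)\qquad\text{and}\qquad\rho(v,s)=(rv,\pi-s).\]
Thus the quotient by $\tau$ is $\R P^2\times[0,\pi]\subset X$, the map $\rho$ induces $\iota$, and $A$ double covers $\beta$. The knot $K$ of Lemma \ref{Lemma Seven} descends to an $\iota$-invariant arc $a$ from $\R P^2\times\{0\}$ to $\R P^2\times\{\pi\}$. This arc misses $\beta$ and contains $(o,q_+)$, the image of $(\pm i,0)$.

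Close up $a$ by the graph of a path $[-\pi,0]\to\R P^2$ that equals $o$ near $-\pi/2$. We choose the path on $[-\pi/2,0]$ and extend it by symmetry. The result is an $\iota$-invariant knot $L\subset\R P^2\times S^1$. The points $(o,q_\pm)$ divide $L$ into two halves, which project to loops in $\R P^2$ that are exchanged by $r$. Hence the projection of $L$ to $\R P^2$ is trivial in $H_1(\R P^2;\Z/2)$.

\emph{Step 2: a disk bounded by $L$.} The unlink $K_1$ descends to the arc $\{o\}\times[0,\pi]$ together with one circle. The circle bounds a disk disjoint from the arc, namely the image of $\{\operatorname{Re}w=0,\ \operatorname{Im}w\geq|z|\}$. By Lemmas \ref{Lemma Band} and \ref{Lemma Seven}, this tangle is obtained from $a$ by one band move and by isotopies, during which the ends of the arc may move in $\R P^2\times\{0,\pi\}$. Let the closing path follow the ends, and then cap off the circle. What remains of $L$ is the graph of a loop $S^1\to\R P^2$. This graph is homologous to $L$ modulo $2$, so the loop is null-homotopic.

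Run this movie in a collar of the boundary of $\R P^2\times D_+$, keeping it stationary near the boundary, and finish with the graph of a null-homotopy. We obtain a connected surface $\mathcal D\subset\R P^2\times D_+$ with boundary $L$, made of two disks and one band. So $\mathcal D$ is a disk, and
\[S'=\mathcal D\cup\iota(\mathcal D)\]
is a smooth $\iota$-invariant sphere that satisfies (1). Over a small round disk $\delta\subset S^2$ centered at $q_-$, it coincides with $\{o\}\times\delta$. Its class in $\pi_2(X)=\pi_2(\R P^2)\oplus\pi_2(S^2)=\Z\oplus\Z$ is therefore $(k,\pm1)$ for some $k$.

\emph{Step 3: the homotopy class.} Take a round annulus in $\delta$ centered at $q_-$, with radial and angular coordinates $(t,\psi)\in[0,\pi]\times\R/2\pi\Z$. The two maps
\[h_\pm(t,\psi)=[\cos t:\sin t\cos\psi:\pm\sin t\sin\psi]\]
equal $o$ on the boundary of the annulus and satisfy $h_\pm(t,\psi+\pi)=r\,h_\pm(t,\psi)$. Replace the part of $S'$ over the annulus by the graph of one of them, smoothed by reparametrizing $t$. The sphere stays embedded and invariant, and $k$ changes by $1$ or $-1$ as we choose. Doing this on $|k|$ disjoint annuli gives a sphere $S$ in the class $(0,\pm1)$. A lift of $S$ to $S^2\times S^2$ has self-intersection zero, so (1) and (2) hold.

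\emph{Step 4: the homology of the complement.} Consider the exact sequence
\[H_2(X)\to H_2(X,X\setminus S)\to H_1(X\setminus S)\to H_1(X)\to0.\]
The second group is $\Z$, and its generator maps to a meridian $\mu$ of $S$. The first map is zero, because $H_2(X)$ is generated by $S$, which can be pushed off itself. Hence $\mu$ has infinite order. Since $\alpha$ generates $H_1(X)$, the classes $\alpha$ and $\mu$ generate $H_1(X\setminus S)$. Removing a disk around $(o,q_-)$ from $\R P^2\times\{q_-\}$ leaves a M\"obius band in $X\setminus S$ with core $\alpha$ and boundary $\mu$. So $\mu=\pm2\alpha$, and $H_1(X\setminus S)$ is infinite cyclic with generator $\alpha$.

Finally, the quotient map $S^3\setminus K\to(\R P^2\times(0,\pi))\setminus a\subset X\setminus S$ sends a meridian of $K$ to a meridian of $S$ and wraps $A$ twice around $\beta$. Since $\lk(K,A)=\pm7$, we get $2\beta=\pm7\mu=\pm14\alpha$. This proves (3).
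\end{proof}

\subsection{Surgery on the sphere}\label{Section Surgery}Let $E=X\setminus\nu(S)$ be the exterior of an invariant tubular neighborhood of $S$, and let $M=E\cup(D^3\times S^1)$ be the result of surgery on $S$.

\begin{lemma}\label{Lemma Surgery}The manifold $M$ satisfies the hypotheses of Theorem \ref{Theorem B} with $m=1$ and $n=7$.
\end{lemma}

\begin{proof}The inclusion $E\subset M$ induces an isomorphism on $H_1$, so $H_1(M)=\Z$. The loop $\alpha$ reverses orientation. Since $\chi(M)=\chi(X)-2=0$, Poincar\'e duality gives $H^2(M;\Z/2)=0$. Hence $M$ has a $\Pin^+$-structure.

It remains to extend $\iota$ over $D^3\times S^1$ without new fixed points. The restriction of $\iota$ to $S$ has two fixed points, so it is conjugate to the half-turn $R$. At these points $d\iota=-1$. The involution $-d\iota$ of the normal bundle of $S$ thus acts trivially on the fibers over the fixed points, and the bundle descends to $S/\iota\cong S^2$. The quotient bundle has Euler number zero, so it is trivial. It follows that $\nu(S)\cong S^2\times D^2$ with $\iota(x,y)=(Rx,-y)$. The same formula defines a free involution of $D^3\times S^1$.
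\end{proof}

\section{Proofs of the main results}\label{Section Proofs}

\subsection{Counting fixed points: Proof of Theorem \ref{Theorem B}}Call the involution $\iota$. Choose $f\colon M\to\R/\Z$ as in Lemma \ref{Lemma Map}, with $0$ as a regular value, and put $F=f^{-1}(0)$. At a fixed point, $df$ vanishes on the $(-1)$-eigenspace of $d\iota$, so $F$ is transverse to the fixed circles.

The class $w_1(M)$ is the only non-zero element of $H^1(M;\Z/2)$. The orientation cover of $M$ is therefore
\[\widetilde M=\{(x,y)\in M\times\R/2\Z: f(x)=y\bmod\Z\}.\]
Orient it and give it the spin structure induced from $M$. Put $\tilde f(x,y)=y$ and $\tilde\iota(x,y)=(\iota x,y)$, and identify $F$ with the oriented spin 3-manifold $\tilde f^{-1}(0)$. The fixed set of $\tilde\iota$ consists of two circles $C_m$ and $C_n$, whose algebraic intersection numbers with $F$ are $m$ and $n$. These circles have codimension three, so $\tilde\iota$ reverses orientation.

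\emph{Step 1: $F$ bounds a spin 4-manifold $Z$ with $\sign(Z)=\pm m\pm n$.} The involution
\[j=\tilde\iota\times(-1)\colon\widetilde M\times[-1,1]\to\widetilde M\times[-1,1]\]
preserves orientation. It also preserves the spin structure up to isomorphism, because the two $\Pin^+$-structures of $M$ differ by $w_1(M)$ and so agree on $\widetilde M$. Lift $j$ to the spin structure. The square of the lift is $\pm1$, with a constant sign since $\widetilde M$ is connected. At a fixed point, $dj$ negates four orthonormal vectors $e_1,\dots,e_4$ and fixes the fifth direction. The lift is there given by $\pm e_1e_2e_3e_4$, whose square is $+1$. Hence the lift is an involution, and the spin structure descends to
\[Q=\big((\widetilde M\times[-1,1])\setminus\nu((C_m\sqcup C_n)\times\{0\})\big)/j.\]
The boundary of $Q$ consists of $\widetilde M$ and of an $\R P^3$-bundle over each of $C_m$ and $C_n$. We choose the tubular neighborhood invariant under $j$ and under the reflection of $[-1,1]$, and meeting $F\times[-1,1]$ in fibers.

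Let $Z_0\subset Q$ be the image of $F\times[-1,1]$. This cooriented hypersurface is a spin 4-manifold. Its boundary consists of $F$ and of one fiber $\R P^3$ for each point of $F\cap(C_m\sqcup C_n)$. The reflection of $[-1,1]$ induces an orientation-reversing diffeomorphism of $Z_0$, so $\sign(Z_0)=0$.

The two spin structures of an oriented $\R P^3$ are bounded by the disk bundles over $S^2$ with Euler numbers $2$ and $-2$. These have signatures $1$ and $-1$. Cap off each $\R P^3\subset\partial Z_0$ with the appropriate disk bundle to get a spin manifold $Z$ with boundary $F$. An orientation of $C_m$ orients all the fibers over $C_m$, and with these orientations they are diffeomorphic as spin manifolds. A fiber in $\partial Z_0$ carries this orientation or the opposite one, according to the sign of the corresponding point of $F\cap C_m$. Reversing the orientation reverses the signature of the cap. So the caps over $C_m$ have total signature $\pm m$, and likewise the caps over $C_n$ have total signature $\pm n$. Novikov additivity gives $\sign(Z)=\pm m\pm n$.

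\emph{Step 2: the bordism.} Attach $Z\times[-1,1]$ to the top of $M\times[0,1]$ along $\nu(F)=F\times[-1,1]$, matching the $\Pin^+$-structures. This is a $\Pin^+$-bordism from $M$ to
\[M'=Z\cup W\cup Z,\qquad\text{where }W=M\setminus\nu(F)\cong\tilde f^{-1}([0,1]).\]
The deck transformation of $\widetilde M$ reverses orientation, and it carries the inward normal of $W$ along $\tilde f^{-1}(0)$ to the outward normal along $\tilde f^{-1}(1)$. So the two copies of $F$ in $\partial W$ have the same boundary orientation. It follows that $M'$ is orientable, hence spin, and that the two copies of $Z$ are oriented alike. Since $\tilde\iota$ restricts to an orientation-reversing diffeomorphism of $W$, we have $\sign(W)=0$. Therefore $\sign(M')=\pm2\sign(Z)$.\hfill$\square$

\subsection{The exotic Gluck twist: Proof of Theorem \ref{Theorem A}}Let $S$ be the sphere of Proposition \ref{Proposition Sphere}, and let $E$ and $M$ be as in Section \ref{Section Surgery}.

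We first prove (1). Apply Lemma \ref{Lemma Map} to $E$. The infinite cyclic cover
\[\widehat E=\{(x,y)\in E\times\R: f(x)=y\bmod\Z\}\]
has the involution $(x,y)\mapsto(\iota x,y)$. Its fixed set is the preimage of $\alpha\sqcup\beta$, which consists of $1+7$ lines. By (\ref{Smith}), we get $\dim H_\ast(\widehat E;\Z/2)\geq8$. The exterior of $\{pt\}\times S^2$ is the product of a M\"obius band with $S^2$, and its infinite cyclic cover is homotopy equivalent to $S^2$. A homotopy equivalence between the two exteriors would lift to these covers, since they are the universal abelian covers. Hence there is none.

We now prove (2). By Lemma \ref{Lemma Surgery} and Theorem \ref{Theorem B}, the manifold $M$ is $\Pin^+$-bordant to a spin manifold of signature $\pm12$ or $\pm16$. Rochlin's theorem excludes $\pm12$. This spin manifold is thus spin bordant to the K3 surface with one of its orientations, and Theorem \ref{Theorem KT} gives $[M]=8\in\Z/16$.

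The manifolds $X$ and $Y$ are the two surgeries on the circle $\{0\}\times S^1\subset M$. In particular, $Y$ is non-orientable, $\pi_1(Y)\cong\pi_1(X)=\Z/2$ and $\chi(Y)=2$. The two framings induce the two spin structures on the circle, so for one of them the $\Pin^+$-structure of $M$ extends over the trace of the surgery. By Lemma \ref{Lemma Bundles}, this is not the framing that produces $X$. Hence $Y$ has a $\Pin^+$-structure with
\[[Y]=[M]=8\in\Omega_4^{\Pin^+}.\]
Every $\Pin^+$-structure on $Y_0=S(2\gamma\oplus\R)$ represents $0$ by Lemma \ref{Lemma Bundles}, so $Y$ is not diffeomorphic to $Y_0$. On the other hand, $Y_0$ is also non-orientable with fundamental group $\Z/2$ and Euler characteristic $2$, and the two classes agree modulo $8$. By Theorem \ref{Theorem HKT}, $Y$ is homeomorphic to $Y_0$.\hfill$\square$

\begin{remark}Since $S^2\times S^2$ is a spin boundary, $Y$ and $Y_0$ remain non-diffeomorphic after connected sums with any number of copies of $S^2\times S^2$. Theorem \ref{Theorem B} also explains the value that Stolz \cite[Proposition 7.3]{Stolz} found for the Cappell--Shaneson bundle. The fiberwise involution $x\mapsto-x$ of that bundle fixes eight points in each 3-torus. The monodromy has characteristic polynomial $t^3+t+1$ modulo $2$, so it permutes these points in orbits of sizes $1$ and $7$. The bundle therefore represents $8\in\Omega_4^{\Pin^+}$.
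\end{remark}

\end{document}
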